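\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\tA}{\tilde A}
\newcommand{\ta}{\tilde a}
\newcommand{\td}{\tilde d}
\newcommand{\tw}{\tilde w}
\newcommand{\tal}{\tilde\alpha}

\begin{document}

\title{Maximal Determinants and Saturated D-optimal Designs\\
of Orders $18v(v+1)+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brent, Orrick, Osborn and Zimmermann showed by computer that the largest
determinant of a $\{+1,-1\}$ matrix of order $37$ is $8\times36^{18}$, and
that the optimal Gram matrix is unique. We extend both statements to
infinitely many orders. Let $v+1$ be the order of a skew-Hadamard matrix and
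let $n=18v(v+1)+1$. We construct a $\{+1,-1\}$ matrix of order $n$ with
determinant $\bigl(6v+3-\frac2{v+1}\bigr)(n-1)^{(n-1)/2}$. For all
sufficiently large $v$ we prove that this determinant is maximal and that the
optimal Gram matrix is unique up to equivalence. Order $37$ is the case $v=1$
of the formula. The Ehlich--Barba bound is attained in none of these orders.
Our upper bound holds for all large orders $2u^2+6u+1$. No computer search is
used.
\end{abstract}

\section{Introduction}

Let $D_n$ be the largest determinant of an $n\times n$ matrix with entries
$\pm1$. The problem of finding $D_n$ goes back to Hadamard~\cite{Had}; see
\cite{BEHO,EKLO} for surveys. For odd $n$, Barba~\cite{Barba} and
Ehlich~\cite{Ehlich} proved that
\begin{equation}\label{eq:barba}
D_n\le\sqrt{2n-1}\,(n-1)^{(n-1)/2}.
\end{equation}
Equality requires $2n-1$ to be a square, which forces $n\equiv1\pmod 4$. It
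holds for $n=2q^2+2q+1$ with $q$ an odd prime power, by a construction of
Brouwer~\cite{Brouwer,NR}.

Much less is known when $n\equiv1\pmod4$ and $2n-1$ is not a square. To our
knowledge, $D_n$ has been determined for only four such orders: for $n=9$ by
Ehlich and Zeller~\cite{EZ}, for $n=17$ by Moyssiadis and Kounias~\cite{MK},
for $n=21$ by Chadjipantelis, Kounias and Moyssiadis~\cite{CKM}, and for
$n=37$ by Brent, Orrick, Osborn and Zimmermann~\cite{BOOZ}. The last of these
papers proves that a matrix of Orrick and Solomon~\cite{OS} is optimal, by
listing $807$ candidate Gram matrices and eliminating all but one.

Three of the four values fit one formula. If $n=2u^2+6u+1$ and $u=1,2,3$, so
that $n=9,21,37$, then
\begin{equation}\label{eq:main}
D_n=\Bigl(2u+3-\frac6{u+3}\Bigr)(n-1)^{(n-1)/2}.
\end{equation}
We prove that the right side of~\eqref{eq:main} is an upper bound for $D_n$
for every sufficiently large $u$. We also prove that it is attained whenever
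$u=3v$ and there is a skew-Hadamard matrix of order $v+1$. Thus
\eqref{eq:main} holds for infinitely many $n$. Here $2n-1=(2u+3)^2-8$ is never
a square. This appears to be the first infinite family of odd orders in which
$D_n$ is known exactly and is smaller than the bound~\eqref{eq:barba}. We do
not compute how large $u$ must be.

As in~\cite{BOOZ,Orrick}, we first find the possible Gram matrices and then
decompose them. Those papers use relations between $RR^T$ and $R^TR$ to prune
a search for $R$. In~\S\ref{sec:gram} we use such relations to determine
$RR^T$ itself, for all large $u$ at once. The decomposition is given
in~\S\ref{sec:decomp}, and the main theorem in~\S\ref{sec:main}. The Appendix
proves a lemma on orthogonal matrices that is needed in~\S\ref{sec:gram}.

\section{Definitions}

We write $\one$ for an all-ones column vector, $J$ for an all-ones matrix,
$|x|$ for the Euclidean norm of a vector, and $\|A\|$ for the Frobenius norm of
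a matrix.

\begin{definition}
A \emph{(saturated) design} of order $n$ is an $n\times n$ matrix $R$ with
entries $\pm1$. It is \emph{D-optimal} if $|\det R|=D_n$. Its \emph{Gram
matrix} is $RR^T$ and its \emph{dual Gram matrix} is $R^TR$. Symmetric matrices
$G_1,G_2$ are \emph{equivalent} if $G_1=PG_2P^T$ with $P$ a signed permutation
matrix.
\end{definition}

\begin{definition}
A design $H$ of order $h$ is \emph{skew-Hadamard} if $HH^T=hI$ and $H+H^T=2I$.
\end{definition}

Skew-Hadamard matrices exist for $h=2$, and for $h=q+1$ whenever
$q\equiv3\pmod4$ is a prime power~\cite{Paley}. Throughout, $u$ is a positive
integer and
\[
n=2u^2+6u+1,\qquad m=n-1,\qquad \rho=2u+3 .
\]
Thus $n\equiv1\pmod 4$ and $\rho^2=2n+7$.

\begin{definition}
The \emph{star matrix} $\Gamma(n,\ell)$ is the symmetric matrix of order $n$
with diagonal entries $n$, with $\ell$ entries $5$ in its first row and the
corresponding $\ell$ in its first column, and with all other entries $1$.
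\end{definition}

Taking the Schur complement of the block $mI+J$ of order $m$ gives
\begin{equation}\label{eq:stardet}
\det\Gamma(n,\ell)=\bigl(2n-1-40\ell/m+16\ell^2/m^2\bigr)m^m .
\end{equation}
In particular,
\begin{equation}\label{eq:value}
\frac{\det\Gamma(n,u^2)}{m^m}=2n-17+\frac{36}{u+3}+\frac{36}{(u+3)^2}
=\Bigl(\rho-\frac6{u+3}\Bigr)^2 .
\end{equation}

\section{Finding the Gram Matrix}\label{sec:gram}

\begin{theorem}\label{thm:gram}
There is a constant $u_0$ with the following property. If $u\ge u_0$ and $R$
is a design of order $n=2u^2+6u+1$ with
\begin{equation}\label{eq:hyp}
(\det R)^2\ge(2n-17)m^m,
\end{equation}
then $RR^T$ is equivalent to $\Gamma(n,u^2)$.
\end{theorem}

The proof occupies this section. Suppose that there is a sequence of
counterexamples with $n\to\infty$. Asymptotic notation refers to this sequence
and is uniform in row and column indices. We pass to subsequences freely.

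\subsection{Relations between the two Gram matrices}

Since $n$ is odd, we can negate rows and columns so that each has an even
number of positive entries~\cite{Ehlich}. Then all row and column sums are
congruent modulo $4$, and
\[
G=RR^T=mI+J+4A,\qquad R^TR=mI+J+4\tA,
\]
where $A,\tA$ are symmetric integer matrices with zero diagonal. These
properties survive replacing $R$ by $-R$, so we assume $\one^TR\one\ge0$. Put
\[
a=\tfrac14(R\one-\rho\one),\qquad d=A\one,\qquad \sigma=\one^TA\one,\qquad
w_i=\sum_pA_{ip}^2 .
\]
We call $w_i$ the \emph{weight} of row $i$. Note that
$|d_i|\le\sum_p|A_{ip}|\le w_i$. A tilde denotes the corresponding object for
$R^T$. Every statement below has a dual, obtained by transposing $R$, which we
use without comment. The entries of $a$ and $\ta$ all lie in $\Z$ or all lie
in $\Z+\frac12$, and the two vectors have the same mean $\bar a$.

The identities $GR=R(R^TR)$ and $R(R^T\one)=G\one$ give
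\begin{align}
AR-R\tA&=a\one^T-\one\ta^T,\label{eq:inter}\\
R\ta&=d-\rho a-2\cdot\one.\label{eq:Rb}
\end{align}
Multiplying~\eqref{eq:inter} on the right by $\one$ and by $R^T$, and summing
the entries of~\eqref{eq:Rb}, we obtain
\begin{align}
n(a-\bar a\one)&=AR\one-R\td=\rho d+4Aa-R\td,\label{eq:a}\\
mA&=R\tA R^T+(\rho a-d)\one^T+\one(\rho a-d)^T+4aa^T+2J-4A^2,\label{eq:A}\\
2n&=\sigma-2\rho\,\one^Ta-4|\ta|^2.\label{eq:sum}
\end{align}

\begin{lemma}\label{lem:basic}
We have $\|A\|^2=O(n)$, $\bar a=O(n^{-1/2})$, and
\begin{gather}
\sigma+4\|A\|^2-4|d|^2/n\le4n+o(n),\label{eq:cost}\\
\bigl|a-(\rho d-R\td)/n\bigr|=O(1),\qquad a_i=\rho d_i/n+O(1),\label{eq:aest}\\
nA_{ip}=(R\tA R^T)_{ip}+d_i+d_p+8d_id_p/n-4(A^2)_{ip}+O(\sqrt n).
\label{eq:entry}
\end{gather}
The entries of $A$ are bounded, and the eigenvalues of $G$ lie between
$n-O(\sqrt n)$ and $O(n)$.
\end{lemma}

\begin{proof}
Let $t=\|G/n-I\|$. The eigenvalues $z$ of $G/n-I$ have sum $0$ and lie in
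$(-1,t]$. Since $(z-\log(1+z))/z^2$ is decreasing,
$\det G\le n^n(1+t)e^{-t}$. By~\eqref{eq:hyp},
$\det G\ge(2/e)n^n(1-O(1/n))$, so $t\le1+O(1/n)$. On the other hand,
\[
n^2t^2=nm+8\sigma+16\|A\|^2\ge nm+8\|A\|^2 .
\]
Hence $\|A\|^2=O(n)$, which gives the eigenvalue bounds.

Let $X=4(mI+J)^{-1}A=\frac4m\bigl(I-\frac{J}{2n-1}\bigr)A$. Its eigenvalues are
real and the sum of their squares is $O(1/n)$. Therefore
\begin{align*}
\log\frac{\det G}{(2n-1)m^m}
&=\operatorname{tr}X-\tfrac12\operatorname{tr}X^2+O(n^{-3/2})\\
&=-\frac2{n^2}\bigl(\sigma+4\|A\|^2-4|d|^2/n\bigr)+O(n^{-3/2}),
\end{align*}
and \eqref{eq:cost} follows from~\eqref{eq:hyp}.

Both $AR\one$ and $R\td$ have norm $O(n^{3/2})$, so
$|a-\bar a\one|=O(\sqrt n)$ by~\eqref{eq:a}. As $|R\one|^2=2n^2+O(n)$, the
non-negative mean row sum $\rho+4\bar a$ has square $2n+O(1)$. Thus
$\bar a=O(n^{-1/2})$, $|a|=O(\sqrt n)$ and $|Aa|=O(n)$. The entries of $R\td$
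are $O(n)$, so \eqref{eq:a} gives~\eqref{eq:aest}. Substituting
in~\eqref{eq:A} gives~\eqref{eq:entry}, whose right side is $O(n)$.
\end{proof}

Let $K(W)$ be the number of weights $w_i$ and $\tw_j$ that exceed $W$. The sum
of $WK(W)$ over all powers of two is $O(n)$. We can therefore choose
$W\in[n^{0.9},n^{0.95}]$ so that $K=K(W)$ satisfies $KW=o(n)$. Call a row or
column of $R$ a \emph{hub} if its weight exceeds $W$. Let $A^\circ$ be $A$ with
all entries having a hub index replaced by zero. By~\eqref{eq:inter},
\begin{equation}\label{eq:RB}
(R\tA)_{il}=(AR)_{il}+O(\sqrt n)=O(w_i+\sqrt n).
\end{equation}
Also, with $l$ running over the hub columns,
\begin{equation}\label{eq:split}
(R\tA R^T)_{ip}=(R\tA^\circ R^T)_{ip}
+\sum_l\bigl(R_{il}(R\tA)_{pl}+R_{pl}(R\tA)_{il}\bigr)+O(K^2).
\end{equation}
Hence~\eqref{eq:entry} gives
\begin{equation}\label{eq:bil}
nA_{ip}=(R\tA^\circ R^T)_{ip}+o(n)\qquad\text{if $i,p$ are not hubs.}
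\end{equation}
So if $A^\circ\ne0$ then $\|\tA^\circ\|^2\ge n-o(n)$. We may thus assume that
either $A^\circ=\tA^\circ=0$, or both have squared norm at least $n-o(n)$.

For a hub $k$, let $\alpha_k=d_k/n$ and $V_k=w_k/n-\alpha_k^2$ be the mean and
variance of row $k$ of $A$, and put $c_k=2\alpha_k+4\alpha_k^2+8V_k$. The
non-hubs contribute $O(Wn)=o(n^2)$ to $|d|^2$, and $K^2=o(n)$. So
\eqref{eq:cost} becomes
\begin{equation}\label{eq:cost2}
\sum_kc_k+\frac{\one^TA^\circ\one+4\|A^\circ\|^2}{n}\le4+o(1).
\end{equation}
Since $V_k\ge\max(0,|\alpha_k|-\alpha_k^2)$, we have
\begin{equation}\label{eq:ck}
c_k\ge\min(4|\alpha_k|,2).
\end{equation}

\subsection{The case $A^\circ=\tA^\circ=0$}

Here $k$ and $l$ denote hub rows and hub columns, and $i$ denotes a non-hub
row, so $w_i=O(K)$. Put $\Lambda_{kl}=(R\tA)_{kl}/n$. Equations
\eqref{eq:entry}--\eqref{eq:split}, applied to the entries $(i,k)$ and $(k,k)$,
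give
\begin{align}
A_{ik}&=\alpha_k+\sum_l\Lambda_{kl}R_{il}+o(1),\label{eq:hub1}\\
2\alpha_k+4\alpha_k^2&=4V_k-2\sum_l\Lambda_{kl}R_{kl}+o(1).\label{eq:hub2}
\end{align}

We first show that $K$ is bounded. Otherwise, along a subsequence, some hub has
weight $o(n)$, say $w_k=o(n)$. Then $\alpha_k=o(1)$, and each $\Lambda_{kl}$ is
$o(1)$ by~\eqref{eq:RB}. Some $A_{ik}$ is non-zero, because $w_k>W$ and
$K=o(W)$. So $\sum_l|\Lambda_{kl}|\ge1-o(1)$ by~\eqref{eq:hub1}. Now
$|\Lambda_{kl}|\le\tw_l/n$, and only $O(1)$ columns have $\tw_l>n/4$. Hence the
hub columns with $\tw_l\le n/4$ have total weight at least $n-o(n)$. For these
columns $\tilde c_l=2\tal_l-4\tal_l^2+8\tw_l/n\ge5\tw_l/n$. This contradicts
\eqref{eq:cost2} and~\eqref{eq:ck}.

As $K$ is bounded, \eqref{eq:RB} gives
$(R\td)_i=n\sum_l\tal_lR_{il}+O(\sqrt n)$, and then~\eqref{eq:a} gives
\begin{equation}\label{eq:hub3}
a_i=-\sum_l\tal_lR_{il}+o(1).
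\end{equation}
Pass to a subsequence on which the hub indices and the entries $R_{kl}$ are
fixed and $\alpha_k,\tal_l,V_k,\tilde V_l,\Lambda_{kl}$ converge. From now on
these symbols denote the limits. The left sides of \eqref{eq:hub1} and
\eqref{eq:hub3} lie in $\frac12\Z$, and the main terms on the right take
finitely many values. So for large $n$, equations
\eqref{eq:hub1}--\eqref{eq:hub3} hold \emph{without error terms}.

By~\eqref{eq:aest}, $a_k=\rho(\alpha_k+o(1))$, and column $l$ of $R$ has sum
$\rho(1+4\tal_l+o(1))$. Using the exact form of~\eqref{eq:hub3} we get
\begin{align*}
\one^Ta/\rho&\to\sum\alpha_k-\sum\tal_l-4\sum\tal_l^2,\\
|\ta|^2/n&\to2\sum\tal_l^2+\sum\alpha_k^2,\qquad\qquad
\sigma/n\to2\sum\alpha_k .
\end{align*}
With $T=\sum_k(2\alpha_k+4\alpha_k^2)$, equation~\eqref{eq:sum} becomes
$2=2\tilde T-T$. Together with its dual this gives $T=\tilde T=2$.
Now~\eqref{eq:cost2} shows that $\sum V_k\le\frac14$ and
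$\sum\tilde V_l\le\frac14$.

If $Z,Z'$ are independent copies of an integer random variable, then
\[
\mathbb E|Z-\mathbb EZ|\le\mathbb E|Z-Z'|\le\mathbb E(Z-Z')^2
=2\operatorname{Var}Z .
\]
The row and column sums of $R$ are $O(\sqrt n)$, so this inequality and
\eqref{eq:RB} give $|\Lambda_{kl}|\le2\min(V_k,\tilde V_l)$. Thus
$|A_{ik}-\alpha_k|\le\frac12$ by~\eqref{eq:hub1}. If
$\alpha_k\notin\Z+\frac12$, then $A_{ik}$ is independent of $i$, so $\alpha_k$
is a non-zero integer, $V_k=0$ and all $\Lambda_{kl}$ vanish. This
contradicts~\eqref{eq:hub2}. So every hub has $\alpha_k\in\Z+\frac12$ and
$V_k=\frac14$.

It follows that there is exactly one hub row and one hub column; give both the
index $0$. Since $T=\tilde T=2$, we have $\alpha_0=\tal_0=\frac12$. Thus
$A_{i0}\in\{0,1\}$, and $G$ is equivalent to some $\Gamma(n,\ell)$.

To find $\ell$, put $\eta=2\Lambda_{00}$. Equations
\eqref{eq:hub1}--\eqref{eq:hub3} give $\eta=\pm1$ and, for $i,j\ne0$,
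\[
A_{i0}=\tfrac12(1+\eta R_{i0}),\quad R_{00}=-\eta,\quad
a_i=-\tfrac12R_{i0},\quad \ta_j=-\tfrac12R_{0j}.
\]
Entry $i$ of~\eqref{eq:Rb} is
\[
R_{i0}\ta_0-\tfrac12(1+4A_{i0}-R_{i0}R_{00})=A_{i0}+\tfrac12\rho R_{i0}-2,
\]
so $\ta_0=\rho/2+2\eta$. The sum of column $0$ is therefore $3\rho+8\eta$. It
is also $\eta(2\ell-m-1)$. Hence $2\ell=m+9+3\eta\rho$, that is, $\ell=u^2$ or
$\ell=(u+3)^2$. In the second case \eqref{eq:stardet} gives
$\det G/m^m=2n-17-36/u+36/u^2$, contrary to~\eqref{eq:hyp}. So $\ell=u^2$, and
$R$ is not a counterexample.

\subsection{The case $A^\circ,\tA^\circ\ne0$: the shape of $A$}

We now show that the second case cannot occur.

\begin{lemma}\label{lem:scale}
The vector $a$ is integral, $|a|=o(\sqrt n)$, and
\begin{equation}\label{eq:cost3}
3\|A\|^2\le\sigma+4\|A\|^2\le4n+o(n).
\end{equation}
All non-zero weights lie between two positive constant multiples of $\sqrt n$.
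\end{lemma}

\begin{proof}
The second term in~\eqref{eq:cost2} is at least $3-o(1)$, so
$\sum|\tal_l|\le\frac14+o(1)$ by~\eqref{eq:ck}. Put $t_i=\sum_l\tal_lR_{il}$.
The non-hub parts of $d$ and $\td$ have norm $o(n)$, so~\eqref{eq:aest} gives
$\sum(a_i+t_i)^2=o(n)$, the sum being over non-hubs. Since $a_i\in\frac12\Z$
and $|t_i|\le\frac13$, we have $|a_i|\le3|a_i+t_i|$. Hence most $a_i$ vanish,
$a$ is integral, and $\sum_it_i^2=o(n)$. By the eigenvalue bound,
$\sum\tal_l^2=o(1)$. So $|d|,|\td|=o(n)$. Now $|a|=o(\sqrt n)$
by~\eqref{eq:aest}, and \eqref{eq:cost3} follows from~\eqref{eq:cost}.

Let $w_i>0$. The sum $\sum_j(AR)_{ij}^2=(AGA)_{ii}$ lies between
$(1-o(1))nw_i$ and $O(nw_i)$. Also $(AR\one)_i=O(\sqrt n\,w_i)$ and
$(AR\ta)_i=o(nw_i)$. By~\eqref{eq:inter}, therefore,
\[
\sum_j(AR)_{ij}(R\tA)_{ij}\ge(1-o(1))nw_i .
\]
We split this sum according to $\tw_j$, using a large constant $C$ and the
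bounds $|(AR)_{ij}|\le w_i$ and $|(R\tA)_{ij}|\le\tw_j$.
\begin{itemize}
\item The columns with $\tw_j<w_i/C$ have $\sum\tw_j^2=O(nw_i/C)$. They
contribute $O(nw_i/\sqrt C)$, by Cauchy--Schwarz.
\item There are $O(n/(Cw_i))$ columns with $\tw_j>Cw_i$. They contribute
$O(nw_i/C)+o(nw_i)$, since $(R\tA)_{ij}=(AR)_{ij}-a_i+\ta_j$ and $a_i=O(w_i)$.
\item Each remaining column contributes at most $w_i\tw_j$.
\end{itemize}
For suitable $C$, then, the columns with $w_i/C\le\tw_j\le Cw_i$ have total
weight at least $3n/4$. The total weight of all columns is at most $4n/3+o(n)$,
so any two such sets of columns meet. Hence all non-zero weights, of rows and of
columns, are within a bounded factor of each other.

If they were $o(\sqrt n)$ along a subsequence, we would have
$|d|^2,|\td|^2=o(n^{3/2})$, and so $|a|^2,|\ta|^2=o(\sqrt n)$
by~\eqref{eq:aest}. As $|\one^Ta|\le|a|^2$, equation~\eqref{eq:sum} would give
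$\sigma=2n+o(n)$, contrary to~\eqref{eq:cost3}. So the non-zero weights are at
least a constant times $\sqrt n$. Then $A$ has $O(\sqrt n)$ non-zero rows, and
since its entries are bounded, the weights are $O(\sqrt n)$.
\end{proof}

In particular there are no hubs, and~\eqref{eq:bil} says that
$A_{ip}=(R\tA R^T)_{ip}/n+o(1)$ for all $i,p$. The absolute values of the
entries of $\tA$ sum to at most $4n/3+o(n)$, so $A_{ip}\in\{0,\pm1\}$.

Next we use the argument behind the inequality of Clauser, Horne, Shimony and
Holt~\cite{CHSH}. For $x,x',y,y'\in\{\pm1\}$ we have $|xy+xy'+x'y-x'y'|=2$. So
for any indices $i,i',p,p'$ and signs $s,s',t,t'$,
\[
stA_{ip}+st'A_{ip'}+s'tA_{i'p}-s't'A_{i'p'}\le\tfrac83+o(1)<3 .
\]
If the first three entries are non-zero, we can choose the signs to make the
first three terms equal to $1$. This forces $A_{i'p'}=A_{ip}A_{ip'}A_{i'p}$.
Thus two rows of $A$ whose supports meet are equal up to sign.

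Since $A$ is symmetric with zero diagonal, its graph is a disjoint union of
complete bipartite graphs and isolated vertices, and each bipartite block has
rank one. In other words,
\[
A=-F\Pi F^T,
\]
where the columns of $F$ are $2k$ vectors with entries $0,\pm1$ and disjoint
supports, and $\Pi$ is the matrix of a fixed-point-free involution
$X\mapsto X'$ of these columns. Put $N=F^TF=\operatorname{diag}(n_X)$. By
Lemma~\ref{lem:scale}, each $n_X$ has order $\sqrt n$, and $k$ is bounded.

\subsection{Eliminating the bipartite blocks}

If $w_i=\tw_j=0$, then $a_i=\ta_j$ by~\eqref{eq:inter}. This common value is
$0$, since $|a|=o(\sqrt n)$. Let $r$ be a column of $R$ of weight zero, and put
$\xi=F^Tr$. By~\eqref{eq:inter}, $a=Ar=-F\Pi\xi$, so the integer vector $\xi$
is bounded, by~\eqref{eq:aest}. The dual of~\eqref{eq:Rb} gives $r^Ta=-2$, that
is,
\[
\xi^T\Pi\xi=2 .
\]
Equation~\eqref{eq:inter} now reads
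$F\Pi(F^TR-\xi\one^T)=(R\tilde F-\one\tilde\xi^T)\tilde\Pi\tilde F^T$. Hence
there is an integer matrix $S$ such that, with $\tilde S=\tilde\Pi S^T\Pi$,
\begin{equation}\label{eq:S}
F^TR=\xi\one^T+S\tilde F^T,\qquad
\tilde F^TR^T=\tilde\xi\one^T+\tilde SF^T .
\end{equation}
Use~\eqref{eq:S} to expand $F^TRR^T$, and compare the result with $F^TG$. As
$\one$ and the columns of $F$ are linearly independent, we obtain
\begin{equation}\label{eq:exact}
F^T\one=\rho\xi+S\tilde\xi,\qquad S\tilde S=mI-4M,\qquad\text{where }
M=(N-\xi\xi^T)\Pi .
\end{equation}
Dually $\tilde SS=mI-4\tilde M$. Both products are invertible, so $S$ is
square, and we may take $\tilde\Pi=\Pi$. Moreover $MS=S\tilde M$.

Pass to a subsequence on which $k,\xi,\tilde\xi$ are constant and the following
limits and their duals exist:
\[
N/\sqrt n\to D=\operatorname{diag}(\delta_X),\qquad S/\sqrt n\to s,\qquad
F^T\one/\sqrt n\to\varepsilon .
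\]
Then $\delta_X>0$, and \eqref{eq:S}, \eqref{eq:exact} and $MS=S\tilde M$ give
\[
|s_{XY}|\le\delta_X,\quad |\varepsilon_X|\le\delta_X,\quad
\varepsilon=\sqrt2\,\xi+s\tilde\xi,\quad s\Pi s^T=\Pi,\quad
D\Pi s=s\tilde D\Pi .
\]
The last two relations show that $U=D^{-1/2}s\tilde D^{1/2}$ is orthogonal, and
that $U_{XY}^2=s_{XY}s_{X'Y'}\le\delta_X\delta_{X'}$. Since
$(D\Pi)^2s=s(\tilde D\Pi)^2$, we have $U_{XY}=0$ unless
$\delta_X\delta_{X'}=\tilde\delta_Y\tilde\delta_{Y'}$. For each $X$, therefore,
the products $\tilde\delta_Y\tilde\delta_{Y'}$ that equal $\delta_X\delta_{X'}$
have sum at least $1$. But the sum over all $Y$ is $\lim\|\tA\|^2/n\le\frac43$.

So all the products $\delta_X\delta_{X'}$ and $\tilde\delta_Y\tilde\delta_{Y'}$
have one value $\lambda^2$, and $2k\lambda^2=1+y$ with $0\le y\le\frac13$. It
follows that $U$ commutes with $\Pi$. Also \eqref{eq:cost3} gives
$\varepsilon^T\Pi\varepsilon\ge4y$. With $\theta_X=\delta_X/\lambda$ and
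$e_X=\varepsilon_X/\sqrt{\theta_X}$, we have verified the hypotheses of the
following lemma.

\begin{lemma}\label{lem:finite}
Let $\Pi$ be the matrix of a fixed-point-free involution $X\mapsto X'$ of $2k$
indices. Let $0\le y\le\frac13$ and $\lambda=\sqrt{(1+y)/(2k)}$. Let
$\theta_X,\tilde\theta_X>0$ satisfy
$\theta_X\theta_{X'}=\tilde\theta_X\tilde\theta_{X'}=1$. Let $U$ be an
orthogonal matrix commuting with $\Pi$, with
$U_{XY}^2\le\lambda^2\theta_X\tilde\theta_Y$. Given integer vectors
$\xi,\tilde\xi$, put
\[
x_X=\xi_X\theta_X^{-1/2},\quad \tilde x_X=\tilde\xi_X\tilde\theta_X^{-1/2},\quad
e=\sqrt2\,x+U\tilde x,\quad \tilde e=\sqrt2\,\tilde x+U^Tx .
\]
Suppose that $\xi^T\Pi\xi=2$, $|e_X|\le\lambda\sqrt{\theta_X}$ and
$e^T\Pi e\ge4y$, and that the same conditions hold with tildes. Then $k=2$, and
each of $\xi,\tilde\xi$ is $\pm(1,1)$ on one pair $\{X,X'\}$ and zero on the
other.
\end{lemma}

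\begin{proof}
See the Appendix.
\end{proof}

The configuration that remains is excluded by arithmetic. After renumbering,
$M=M_1\oplus M_2$ with
\[
M_1=\begin{bmatrix}-1&n_1-1\\ n_2-1&-1\end{bmatrix},\qquad
M_2=\begin{bmatrix}0&n_3\\ n_4&0\end{bmatrix},
\]
and similarly for $\tilde M$. The eigenvalues are $-1\pm\nu_1$ and $\pm\nu_2$,
where $\nu_1=\sqrt{(n_1-1)(n_2-1)}$ and $\nu_2=\sqrt{n_3n_4}$. Since
$U_{XY}^2\le\lambda^2\le\frac13$, all four $2\times2$ blocks of $U$ are
non-zero. The same is true of $S$ for large $n$. From $MS=S\tilde M$, each of
$M_1,M_2$ then shares an eigenvalue with each of $\tilde M_1,\tilde M_2$. Hence
\[
\tilde\nu_1=\nu_1,\qquad \tilde\nu_2=\nu_2,\qquad |\nu_1-\nu_2|=1 .
\]
As $\nu_1^2$ and $\nu_2^2$ are integers, $\nu_1$ and $\nu_2$ are consecutive
integers. The spectra of $M_1$ and $M_2$ are $\{t_0,t_1\}$ and $\{t_0,t_2\}$,
and comparing traces gives $t_2-t_1=2$.

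Consider the rational quadratic form $q(z)=z^T\Pi z$. Write $n_1-1=gb^2$ and
$n_2-1=gc^2$ with positive integers $g,b,c$. The eigenvectors of $M_1$ are
$(b,\pm c)$. On them $q$ takes the values $\pm2P_1$, where $P_1=bc$ divides
$\nu_1$. In the same way we obtain $\tilde P_1\mid\nu_1$ and
$P_2,\tilde P_2\mid\nu_2$.

We have $q(Sz)=z^T\Pi(mI-4\tilde M)z$. So $S$ maps the $t$-eigenspace of
$\tilde M$ onto that of $M$ and multiplies $q$ by $m-4t$. Comparing
discriminants on the two-dimensional $t_0$-eigenspaces shows that
$P_1\tilde P_1P_2\tilde P_2$ is a square. Since $\nu_1,\nu_2$ are coprime, both
$P_1\tilde P_1$ and $P_2\tilde P_2$ are squares. The one-dimensional
eigenspaces now show that $m-4t_1$ and $m-4t_2$ are squares. They differ by $8$
and tend to infinity, which is impossible. This proves
Theorem~\ref{thm:gram}.\qed

\section{Decomposing the Gram Matrix}\label{sec:decomp}

\begin{theorem}\label{thm:decomp}
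Let $h=v+1\ge2$ be the order of a skew-Hadamard matrix, and let $u=3v$, so that
$n=18vh+1$. Then $\Gamma(n,u^2)=RR^T$ for some design $R$.
\end{theorem}

We shall construct $n$ vectors of length $m=18vh$ and then append a column.
Several ingredients are classical. Kronecker products like those
in~\S\ref{sec:bulk} occur in Hadamard matrices of order
$q(q+1)$~\cite{Williamson} and in the designs of~\cite{Brouwer,NR}. The
matrices $E_{de}$ are of the kind introduced by Seberry and
Whiteman~\cite{SW}. The use of half-sums and half-differences comes from the
product theorems of~\cite{Agaian,CSZ}.

\subsection{The affine plane of order three}

For a set $T$ of three points $(x,y)\in\F_3^2$, let $[T]\in\R^9$ be the vector
equal to $-1$ on $T$ and $+1$ elsewhere. Write $[T]=\frac13\one+T^\circ$. Then
$T^\circ$ has sum zero, and
\[
T_1^\circ\cdot T_2^\circ=[T_1]\cdot[T_2]-1=4(|T_1\cap T_2|-1).
\]
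The line $y=bx+c$ has \emph{direction} $b$ and \emph{label} $c$. The line $x=c$
has direction $\infty$ and label $c$. Let $L_d$ be the span of the vectors
$T^\circ$ for the three lines $T$ of direction $d$. The four planes $L_d$ form
an orthogonal decomposition of $\one^\perp$.

Divide a vector of $\R^{36}$ into four \emph{quarters} in $\R^9$, numbered
$0,1,2,3$. Call it \emph{vertical} if every quarter is $[T]$ for a line $T$ of
direction $\infty$, and \emph{horizontal} if every quarter is $[T]$ for a line
of direction $0$. Let $z^*$ be $z$ with quarter $0$ negated, and let $\kappa$ be
the indicator vector of quarter $0$.

\begin{lemma}\label{lem:36}
There are an orthogonal map $\Phi$ of $\R^{36}$, a set $\mathcal P$ of $19$
mutually orthogonal $\pm1$ vectors, and a set $\mathcal S$ of $36$ mutually
orthogonal $\pm1$ vectors, such that:
\begin{enumerate}
\item[(a)] $\mathcal P$ is orthogonal to all vertical and all horizontal
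vectors;
\item[(b)] $\Phi z=z$ for vertical $z$, and $\Phi z=z^*+\frac23\kappa$ for
horizontal $z$;
\item[(c)] for $p\in\mathcal P\cup\mathcal S$, the vector $\Phi p$ has entries
$\pm1$, and $\kappa\cdot\Phi p=\pm3$, except for one member of $\mathcal P$,
for which $\kappa\cdot\Phi p=9$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be the quadratic character of $\F_3$. Define an orthogonal map $\phi$
of $\one^\perp\subset\R^9$ to be the identity on $L_\infty$ and to satisfy
\[
\phi\{y=bx+c\}^\circ=-\{y=bx+c+b^2\}^\circ .
\]
We claim that
\begin{equation}\label{eq:parabola}
\phi\{y=-x^2+\beta x+\gamma\}^\circ=\{y=x^2-\beta x+\gamma-\beta^2\}^\circ .
\end{equation}
Both parabola vectors are orthogonal to $L_\infty$. Put
$\Delta=(b-\beta)^2-c+\gamma$. The first parabola meets $y=bx+c$ in
$1+\chi(\Delta)$ points, and the second meets $y=bx+c+b^2$ in $1+\chi(-\Delta)$
points. Since $\chi(-1)=-1$, the two sides of~\eqref{eq:parabola} have the same
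inner product with each $\phi\{y=bx+c\}^\circ$. This proves the claim.

Write quarter $j$ of a vector as $\mu_j\one+f_j$ with $f_j\perp\one$. Let $\Phi$
interchange $\mu_0$ and $\mu_3$, apply $\phi$ to $f_0$, and negate the
component of $f_3$ in $L_1\oplus L_{-1}$. It changes nothing else. Then $\Phi$
is orthogonal and (b) holds.

Let $\mathcal C$ be the set of nine words $(r,t,r+t,r-t)$ over $\F_3$. Two
distinct words agree in exactly one place. The set $\mathcal P$ consists of
\begin{itemize}
\item the vector $(\one,-\one,-\one,\one)$;
\item the nine vectors $(-[T_0],[T_1],-[T_2],[T_3])$, where the $T_j$ are lines
of direction $1$ whose labels form a word of $\mathcal C$;
\item the nine vectors $(-[T_0],-[T_1],[T_2],[T_3])$, defined likewise with
direction $-1$.
\end{itemize}
Two vectors in the same group of nine have inner product $9-3-3-3=0$. The other
orthogonality relations, including (a), hold because the three sign patterns
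are orthogonal to each other and to $(+,+,+,+)$.

The set $\mathcal S$ consists of the nine vertical vectors with labels in
$\mathcal C$, and $27$ vectors $p_{irt}$ with $i,r,t\in\F_3$. Quarter $3$ of
$p_{irt}$ is $[y=ix+r]$. For $j\in\{0,1,2\}=\F_3$, quarter $j$ is
\[
[y=x^2+(x-r)^2+t]\ \text{ if }j=i,\qquad
-[y=x^2-(x-r)^2+t-1]\ \text{ if }j\ne i .
\]
The inner product of $p_{irt}$ with a vertical vector is $1-1-1+1=0$. With
$p_{ir't'}$ it is $1+1+1-3=0$ if $r\ne r'$, and $-3-3-3+9=0$ if $r=r'$ and
$t\ne t'$. For $i\ne i'$, put $g=1-(r-r')^2$ and $f=t-t'$. Counting
intersections gives
\[
\tfrac14\,p_{irt}\cdot p_{i'r't'}=\omega-\chi(g+f)-\chi(g-f),
\]
where $\omega=0$ if $g=0$, $\omega=2$ if $g=1$ and $f=0$, and $\omega=-1$ if
$g=1$ and $f\ne0$. In each case the result is zero.

It remains to check (c). The map $\Phi$ fixes the vertical vectors and the
exceptional vector $(\one,-\one,-\one,\one)$. In $p_{0rt}$ it only replaces the
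parabola in quarter $0$ by another parabola, by~\eqref{eq:parabola}. Every other
vector of $\mathcal P\cup\mathcal S$ has $-[T]$ in quarter $0$ and $[T']$ in
quarter $3$, where $T$ is a line of direction other than $\infty$ and $T'$ is a
line of direction $\pm1$. These quarters become $[T'']$ and $-[T']$, with $T''$
a line.
\end{proof}

\subsection{The first $18v^2$ rows}\label{sec:bulk}

Normalize a skew-Hadamard matrix of order $h$, delete its first row and column,
and subtract $I$. This gives a matrix $Q$ of order $v$, with zero diagonal and
other entries $\pm1$, such that $Q^T=-Q$, $Q\one=0$ and $QQ^T=vI-J$. Put
$C=Q+I$, so that $C\one=\one$ and $CC^T=hI-J$.

We define four $\pm1$ matrices $X_\pm,Y_\pm$ of size $v^2\times vh$. Rows are
indexed by $(i,j)\in\{1,\dots,v\}^2$. The columns fall into $h$ \emph{groups}
$\gamma\in\{1,\dots,v,\infty\}$, each with columns $t=1,\dots,v$. The entries
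are as follows.
\[
\begin{array}{c|cc}
 &\gamma\ne\infty&\gamma=\infty\\ \hline
X_\pm&\pm Q_{it}C_{j\gamma}+I_{it}&\pm C_{jt}\\
Y_\pm&C_{i\gamma}Q_{jt}+I_{jt}&(I\mp Q)_{it}
\end{array}
\]
For signs $\epsilon,\eta$, direct multiplication gives
\begin{align*}
X_\epsilon X_\eta^T&=\epsilon\eta\,vI\otimes(hI-J)
+\bigl(vI+(\epsilon-\eta)Q\bigr)\otimes J,\\
Y_\epsilon Y_\eta^T&=vhI+\bigl((I-\epsilon Q)(I+\eta Q)-hI+J\bigr)\otimes J .
\end{align*}
Hence
\begin{equation}\label{eq:XY}
X_\epsilon X_\epsilon^T=Y_\epsilon Y_\epsilon^T=vhI,\qquad
X_+X_-^T+Y_+Y_-^T=2J .
\end{equation}
Every row has sum $1$ on every group, except that the rows of $X_-$ have sum
$-1$ on group $\infty$.

Write each of the four matrices as $B=[B_1,B_2]$, where each half has $h/2$
groups and group $\infty$ lies in $B_1$. Put
\[
B'=\tfrac12[B_1+B_2,\ B_2-B_1],\qquad B''=\tfrac12[B_1-B_2,\ B_1+B_2].
\]
For $B=X_-$, negate group $\infty$ before applying these formulas, and negate it
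again in $B'$ and $B''$ afterwards. In all cases $B'$ and $B''$ have entries
$0,\pm1$ and complementary supports, $B'+B''=B$, and
$B'B'^T=B''B''^T=\frac12vhI$. Each row of $B'$ has the group sums of $B$ on the
first half and group sums zero on the second. For $B''$ the halves are
reversed.

For directions $d,e$, define a $9\times9$ matrix $E_{de}$ with rows and columns
indexed by $\F_3^2$. If a point lies on the line of direction $d$ and label $c$,
its row is $[T]$, where $T$ has direction $e$ and label $c$. The rows of
$E_{de}^\circ=E_{de}-J/3$ lie in $L_e$. The product
$E_{de}^\circ(E_{de}^\circ)^T$ does not depend on $e$, and its sum over the four
directions $d_0,\dots,d_3$ is $36I-4J$. Define $\pm1$ matrices of size
$9v^2\times m$ by
\begin{align*}
Z_+&=[\,X_+'\otimes E_{d_0,\infty}+X_+''\otimes E_{d_1,1},\ \
        Y_+'\otimes E_{d_2,\infty}+Y_+''\otimes E_{d_3,1}\,],\\
Z_-&=[\,X_-'\otimes E_{d_0,0}+X_-''\otimes E_{d_1,-1},\ \
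        Y_-'\otimes E_{d_2,0}+Y_-''\otimes E_{d_3,-1}\,].
\end{align*}
The parts $J/3$ contribute $(X_\epsilon X_\eta^T+Y_\epsilon Y_\eta^T)\otimes J$
to $Z_\epsilon Z_\eta^T$. The parts $E^\circ_{de}$ contribute
$\frac12vhI\otimes(36I-4J)$ if $\epsilon=\eta$, and nothing otherwise. So
by~\eqref{eq:XY},
\begin{equation}\label{eq:Z}
Z_+Z_+^T=Z_-Z_-^T=mI,\qquad Z_+Z_-^T=2J .
\end{equation}

The columns of $Z_\pm$ fall into $18h$ \emph{bundles} of size $v$, one for each
of the $2h$ groups and each point of $\F_3^2$. There are four types of groups,
numbered $0,1,2,3$, coming from the two halves of $X_\pm$ and the two halves of
$Y_\pm$. In the groups of types $1$ and $3$, relabel the points by a linear map
taking the directions $1,-1$ to $\infty,0$. Arrange the groups in $h/2$
\emph{blocks}, each containing one group of each type, with group $\infty$ of
$X_\pm$ in the first block. The vector of bundle sums of a row is then, block by
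block,
\begin{equation}\label{eq:sums}
\begin{array}{ll}
(z,z,\dots,z)\text{ with $z$ vertical}&\text{for a row of }Z_+,\\
(z^*,z,\dots,z)\text{ with $z$ horizontal}&\text{for a row of }Z_- .
\end{array}
\end{equation}

\subsection{The remaining rows}

Take a Hadamard matrix of order $h$ whose first two rows are $(\one^T,\one^T)$
and $(\one^T,-\one^T)$. Each other row is $(f,g)$, where $f$ and $g$ have length
$h/2$ and sum zero. Split $\mathcal S$ into $18$ pairs $(p,p')$. For each such
row and each pair, form the $\pm1$ vector
\[
\tfrac12(f+g)\otimes p+\tfrac12(f-g)\otimes p'\in\R^{18h}.
\]
These $18(h-2)$ vectors are mutually orthogonal, and the $h/2$ blocks of each
sum to zero. Add the $19$ vectors $(p,\dots,p)$ with $p\in\mathcal P$. We now
have $18v+1$ mutually orthogonal vectors. By Lemma~\ref{lem:36}(a), all are
orthogonal to $(z,\dots,z)$ whenever $z$ is vertical or horizontal.

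Apply $\Phi$ to the first block of each of them. They remain mutually
orthogonal $\pm1$ vectors. By Lemma~\ref{lem:36}(b,c), they are orthogonal to
the vectors in the first line of~\eqref{eq:sums}, and each has a constant inner
product with the vectors in the second line. This constant is $\pm2$, except in
one case where it is $\pm6$. Change signs to make all the constants positive.
Then repeat each entry $v$ times, along its bundle, to obtain rows of
length~$m$.

Together with $Z_+$ and $Z_-$ this makes $18v^2+18v+1=n$ rows. By~\eqref{eq:Z},
two distinct rows are orthogonal if both or neither belong to $Z_-$. A row of
$Z_-$ has inner product $6$ with the exceptional row, and $2$ with every other
row outside $Z_-$. Append an entry $-1$ to the rows of $Z_-$ and $+1$ to the
others. All inner products of distinct rows become $1$, except that the
exceptional row has inner product $5$ with the $9v^2=u^2$ rows of $Z_-$. This
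proves Theorem~\ref{thm:decomp}.\qed

\section{The Maximal Determinant for Orders $18v(v+1)+1$}\label{sec:main}

\begin{theorem}\label{thm:main}
For all sufficiently large $u$, with $n=2u^2+6u+1$,
\begin{equation}\label{eq:upper}
D_n\le\Bigl(2u+3-\frac6{u+3}\Bigr)(n-1)^{(n-1)/2}.
\end{equation}
If $v$ is sufficiently large and there is a skew-Hadamard matrix of order $v+1$,
then the maximal determinant of order $n=18v(v+1)+1$ is
\begin{equation}\label{eq:final}
D_n=\Bigl(6v+3-\frac2{v+1}\Bigr)(n-1)^{(n-1)/2},
\end{equation}
and the Gram matrix and dual Gram matrix of every D-optimal design of this order
are equivalent to $\Gamma(n,9v^2)$. In particular, this holds for every
sufficiently large prime power $v\equiv3\pmod4$.
\end{theorem}

\begin{proof}
Suppose that $|\det R|$ is at least the right side of~\eqref{eq:upper}.
By~\eqref{eq:value}, both $R$ and $R^T$ satisfy~\eqref{eq:hyp}. By
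Theorem~\ref{thm:gram}, both Gram matrices are equivalent to $\Gamma(n,u^2)$,
so $|\det R|$ equals the right side of~\eqref{eq:upper}. For $u=3v$,
Theorem~\ref{thm:decomp} supplies such an $R$.
\end{proof}

\begin{remark}
The ratio of~\eqref{eq:final} to the Ehlich--Barba bound~\eqref{eq:barba} is
$1-4/n+O(n^{-3/2})$.
\end{remark}

\subsection{Discussion}

The construction needs no lower bound on $v$. For $v=1$ it gives a design of
order $37$ with determinant $8\times36^{18}=2^{39}\times3^{36}$, which is
maximal by~\cite{BOOZ}. For $v=3$ and $v=7$ it gives
\[
D_{217}\ge\tfrac{41}{2}\times216^{108},\qquad
D_{1009}\ge\tfrac{179}{4}\times1008^{504}.
\]
These are about $0.985$ and $0.996$ of the bound~\eqref{eq:barba}. Our proof of
Theorem~\ref{thm:gram} gives no explicit value of $u_0$, so we do not claim that
these two designs are optimal.

It is observed in~\cite{BOOZ} that $D_{4k+1}/2^{4k}$ is divisible by $k^{2k-1}$
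in the known cases. The new values have this property too: for $k=u(u+3)/2$,
formula~\eqref{eq:main} reads $D_{4k+1}/2^{4k}=(\rho k-3u)k^{2k-1}$.

We leave open whether~\eqref{eq:main} holds for every $u$. The first undecided
case is $n=57$. There the formula would give $D_{57}/2^{56}=142\times14^{27}$,
which lies between the bounds $133\times14^{27}$ and $145\times14^{27}$ listed
in~\cite{BOOZ}.

\appendix
\section*{Appendix: Proof of Lemma~\ref{lem:finite}}

The hypotheses are symmetric under exchanging the data with and without tildes
and transposing $U$. Let $\theta\ge1$ be the largest of all the $\theta_X$ and
$\tilde\theta_Y$. Since $U_{XY}=U_{X'Y'}$, we also have
$U_{XY}^2\le\lambda^2/(\theta_X\tilde\theta_Y)$, and so $|U_{XY}|\le\lambda<1$.
This excludes $k=1$, where $U$ would be $\pm I$ or $\pm\Pi$.

Summing the bound along a row or column at which $\theta$ is attained gives
$1\le k\lambda^2(1+\theta^{-2})$. Thus
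\begin{equation}\label{eq:psi}
1/\theta\ge\psi:=\sqrt{(1-y)/(1+y)}\ge1/\sqrt2 .
\end{equation}

When $k=3$ this can be improved. Suppose $\theta_X=\theta$. For each of the
three pairs $\{Y,Y'\}$, with $\tilde\theta_Y\ge1$, write
$U_{XY}=p\lambda(\theta\tilde\theta_Y)^{-1/2}$ and
$U_{XY'}=q\lambda(\tilde\theta_Y/\theta)^{1/2}$, where $|p|,|q|\le1$. Since
$p^2+q^2\le1+|pq|$,
\[
U_{XY}^2+U_{XY'}^2\le\frac{\lambda^2}{\theta}
\Bigl(\tilde\theta_Y+\frac{|pq|}{\tilde\theta_Y}\Bigr)
\le\lambda^2\Bigl(1+\frac{|pq|}{\theta^2}\Bigr).
\]
Rows $X$ and $X'$ are orthogonal, so the three products $pq$ have sum zero.
Their absolute values therefore sum to at most $2$. Hence
$1\le\lambda^2(3+2\theta^{-2})$, which gives
\begin{equation}\label{eq:k3}
1/\theta\ge\sqrt{3/2}\;\psi\quad\text{and}\quad y\ge\tfrac15\qquad(k=3).
\end{equation}

\subsection*{Excluding $k\ge3$}

Put $\tau=\sqrt2-1$ and $z=x+U\tilde x=e-\tau x$. The dual vector is
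$\tilde z=U^Tz$, and $|z|^2=z\cdot x+\tilde z\cdot\tilde x$. By symmetry we may
assume $|z|^2\le2z\cdot x$. Since $x^T\Pi x=\tilde x^T\Pi\tilde x=2$, we have
$z^T\Pi z=2z^T\Pi x$. Therefore
\[
4y\le e^T\Pi e=2\tau^2+\sqrt2\,z^T\Pi z\le2\tau^2+2\sqrt2\,z\cdot x .
\]
Consequently
\begin{equation}\label{eq:zx}
z\cdot x\ge0\qquad\text{and}\qquad z\cdot x>0.35-\sqrt2\,(\tfrac13-y).
\end{equation}

The term $z_Xx_X$ is at most $|\xi_X|(\lambda-\tau|\xi_X|/\theta_X)$. For
$k\ge3$ we have $\lambda<2\tau/\theta$, so this is at most
$\lambda-\tau/\theta_X$ when $\xi_X\ne0$. A pair $\{X,X'\}$ on which $\xi$ has
zero, one or two non-zero entries thus contributes at most
\[
0,\qquad\lambda-\tau/\theta,\qquad2(\lambda-\tau)
\]
respectively to $z\cdot x$. The products $\xi_X\xi_{X'}$ sum to $1$ over the
pairs, so some pair is of the third kind.

If $k\ge4$, then $\lambda<\tau$. As $z\cdot x\ge0$, we must have
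$\lambda>\tau/\theta$, and so
\[
z\cdot x\le2(\lambda-\tau)+(k-1)(\lambda-\tau\psi).
\]
For fixed $y$ the right side decreases with $k\ge4$, since its derivative is at
most $\frac14\sqrt{2/3}-\tau/\sqrt2<0$. Hence
\[
z\cdot x\le g_4(y):=5\sqrt{(1+y)/8}-3\tau\psi-2\tau .
\]

If $k=3$, then $\lambda>\tau$ and $e^T\Pi e\ge4y\ge4\lambda^2$,
by~\eqref{eq:k3}. Each pair contributes at most $2\lambda^2$ to $e^T\Pi e$, so
$e_Xe_{X'}\ge0$ for all three pairs. In a pair with $\xi_X\xi_{X'}<0$, one of
$e_Xx_X$ and $e_{X'}x_{X'}$ is therefore non-positive, and the pair contributes
at most $\lambda-2\tau<0$ to $z\cdot x$. If there is no such pair, then exactly
one pair is of the third kind. In either case
$z\cdot x\le2(\lambda-\tau)+2(\lambda-\tau/\theta)$. By~\eqref{eq:k3},
\[
z\cdot x\le g_3(y):=4\sqrt{(1+y)/6}-\sqrt6\,\tau\psi-2\tau .
\]

The function $\psi$ is convex on $[0,\frac13]$, so $g_3$ and $g_4$ are concave
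there. At $y=\frac13$ their values are $0.3397\ldots$ and $0.3341\ldots$, and
their derivatives are $1.51\ldots$ and $1.75\ldots$. So both are at most
$0.34-1.5(\frac13-y)$. This contradicts~\eqref{eq:zx}.

\subsection*{The case $k=2$}

Now $\lambda=\frac12\sqrt{1+y}$. For $0\le y\le\frac13$, \eqref{eq:psi} implies
\begin{equation}\label{eq:lin}
\theta^{-1/2}\ge1-y/2,\qquad\theta^{1/2}-\theta^{-1/2}\le1.05\,y .
\end{equation}
The first inequality follows from $(1-y/2)^4(1+y)\le1-y$, and the second from
the convexity of $\psi^{-1/2}-\psi^{1/2}$.

For $z\in\R^4$, define $z^\pm\in\R^2$ by $z_c^\pm=(z_X\pm z_{X'})/\sqrt2$, where
$\{X,X'\}$ is pair number $c$. In these coordinates $U$ splits into two
orthogonal $2\times2$ matrices $U^\pm$, and
$|U^+_{cc'}|+|U^-_{cc'}|\le2\lambda$. Let the diagonal entries of $U^+$ and
$U^-$ have absolute values $\cos\varphi$ and $\sin\varphi'$, with
$\varphi,\varphi'\in[0,\pi/2]$. Then $\cos\varphi+\sin\varphi'$ and
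$\sin\varphi+\cos\varphi'$ are at most $\sqrt{1+y}$. The larger of them bounds
both $\cos\varphi+\sin\varphi$ and $\cos\varphi'+\sin\varphi'$, so
$\sin2\varphi,\sin2\varphi'\le y$. Thus each of $U^\pm$ has two entries of
absolute value at least $0.985$ and two of absolute value at most $0.51y$. The
large entries of $U^+$ and $U^-$ cannot be in the same places. So \emph{one of
$U^\pm$ has diagonal entries of absolute value at most $0.51y$.}

Next we bound $e^-$. On a pair with $\theta_X\ge1$, write
$e_X=p\lambda\theta_X^{1/2}$ and $e_{X'}=q\lambda\theta_X^{-1/2}$, where
$|p|,|q|\le1$. Squaring verifies the first inequality in
\[
|p\theta_X^{1/2}-q\theta_X^{-1/2}|\le\theta_X^{1/2}-pq\,\theta_X^{-1/2}
\le1.05y+(1-pq).
\]
Since $e^T\Pi e\ge4y$, the two numbers $1-pq$ sum to at most $2(1-3y)/(1+y)$.
Therefore
\begin{equation}\label{eq:eminus}
|e^-|\le1.05\lambda y+(1-3y)/\sqrt2\le0.71-1.5y,
\end{equation}
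and likewise for $\tilde e^-$. As $x=\sqrt2\,e-U\tilde e$, it follows that
$|x^-|\le1.72-3.6y$.

Number the pairs so that $\xi_X\xi_{X'}$ is positive on pair $1$. It is then
non-positive on pair $2$. With $t=|\xi_X|+|\xi_{X'}|$ on pair $2$,
\eqref{eq:lin} gives
\begin{equation}\label{eq:x2}
|x_2^-|\ge t(1-y/2)/\sqrt2 .
\end{equation}
We claim that $t\le1$. If $y\ge\frac18$, this follows from~\eqref{eq:x2} and the
bound on $|x^-|$. If $y\le\frac18$, then $\sqrt2\lambda\le\frac34$ and
$\theta^2\le\frac97$. Using $|\tilde e|^2\le2\lambda^2(\theta+1/\theta)$, we get
for every $X$
\[
|\xi_X|\le\sqrt\theta\,\bigl(\sqrt2|e_X|+|\tilde e|\bigr)
\le\sqrt2\lambda\bigl(\theta+\sqrt{\theta^2+1}\bigr)\le\tfrac34\sqrt7<2 .
\]
Then the product on pair $1$ is $1$ and the product on pair $2$ is $0$, so again
$t\le1$. In both cases $\xi=\pm(1,1)$ on pair $1$.

The same holds for $\tilde\xi$, with its own numbering of the pairs. So, with or
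without tildes,
\[
\sqrt2\le|x_1^+|\le1.44,\quad|x_1^-|\le0.75y,\quad|x_2^+|\le0.85,\quad
|e_1^+|\le0.83 .
\]
If $U^+$ had the small diagonal, then $e=\sqrt2\,x+U\tilde x$ would give
\[
|e_1^+|\ge2-0.17\times1.44-0.85>0.83 .
\]
So $U^-$ has the small diagonal. Suppose that $\xi$ or $\tilde\xi$ is non-zero on
its second pair. By symmetry we may assume $|x_2^-|\ge|\tilde x_2^-|$, and then
$t=1$. By~\eqref{eq:x2},
\[
|e_2^-|\ge(\sqrt2-0.51y)\,\frac{1-y/2}{\sqrt2}-0.75y\ge1-1.62y,
\]
contrary to~\eqref{eq:eminus}. Hence both vectors vanish on their second
pairs.\qed

\begin{thebibliography}{99}

\bibitem{Agaian}
S. S. Agaian, \emph{Hadamard Matrices and Their Applications}, Lecture Notes in
Math. \textbf{1168}, Springer, 1985.

\bibitem{Barba}
G. Barba, Intorno al teorema di Hadamard sui determinanti a valore massimo,
\emph{Giorn. Mat. Battaglini} \textbf{71} (1933), 70--86.

\bibitem{BOOZ}
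R. P. Brent, W. Orrick, J. Osborn and P. Zimmermann, Maximal determinants and
saturated D-optimal designs of orders 19 and 37, arXiv:1112.4160 (2011).

\bibitem{Brouwer}
A. E. Brouwer, \emph{An infinite series of symmetric designs}, Report ZW 202/83,
Mathematisch Centrum, Amsterdam, 1983.

\bibitem{BEHO}
P. Browne, R. Egan, F. Hegarty and P. \'O Cath\'ain, A survey of the Hadamard
maximal determinant problem, \emph{Electron. J. Combin.} \textbf{28}(4) (2021),
P4.41.

\bibitem{CKM}
T. Chadjipantelis, S. Kounias and C. Moyssiadis, The maximum determinant of
$21\times21$ $(+1,-1)$-matrices and D-optimal designs, \emph{J. Statist. Plann.
Inference} \textbf{16} (1987), 167--178.

\bibitem{CHSH}
J. F. Clauser, M. A. Horne, A. Shimony and R. A. Holt, Proposed experiment to
test local hidden-variable theories, \emph{Phys. Rev. Lett.} \textbf{23} (1969),
880--884.

\bibitem{CSZ}
R. Craigen, J. Seberry and X.-M. Zhang, Product of four Hadamard matrices,
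\emph{J. Combin. Theory Ser. A} \textbf{59} (1992), 318--320.

\bibitem{EKLO}
R. Egan, I. S. Kotsireas, S. London and P. \'O Cath\'ain, Recent progress in the
construction of Hadamard matrices, arXiv:2610.27175 (2026).

\bibitem{Ehlich}
H. Ehlich, Determinantenabsch\"atzungen f\"ur bin\"are Matrizen, \emph{Math. Z.}
\textbf{83} (1964), 123--132.

\bibitem{EZ}
H. Ehlich and K. Zeller, Bin\"are Matrizen, \emph{Z. Angew. Math. Mech.}
\textbf{42} (1962), T20--T21.

\bibitem{Had}
J. Hadamard, R\'esolution d'une question relative aux d\'eterminants,
\emph{Bull. Sci. Math.} \textbf{17} (1893), 240--246.

\bibitem{MK}
C. Moyssiadis and S. Kounias, The exact D-optimal first order saturated design
with 17 observations, \emph{J. Statist. Plann. Inference} \textbf{7} (1982),
13--27.

\bibitem{NR}
M. G. Neubauer and A. J. Radcliffe, The maximum determinant of $\pm1$ matrices,
\emph{Linear Algebra Appl.} \textbf{257} (1997), 289--306.

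\bibitem{Orrick}
W. P. Orrick, The maximal $\{-1,1\}$-determinant of order 15, \emph{Metrika}
\textbf{62} (2005), 195--219.

\bibitem{OS}
W. P. Orrick and B. Solomon, Large-determinant sign matrices of order $4k+1$,
\emph{Discrete Math.} \textbf{307} (2007), 226--236.

\bibitem{Paley}
R. E. A. C. Paley, On orthogonal matrices, \emph{J. Math. and Phys.} \textbf{12}
(1933), 311--320.

\bibitem{SW}
J. Seberry and A. L. Whiteman, New Hadamard matrices and conference matrices
obtained via Mathon's construction, \emph{Graphs Combin.} \textbf{4} (1988),
355--377.

\bibitem{Williamson}
J. Williamson, Hadamard's determinant theorem and the sum of four squares,
\emph{Duke Math. J.} \textbf{11} (1944), 65--81.

\end{thebibliography}
\end{document}
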